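\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}
\newcommand{\cE}{\mathcal E}

\title{The Exact Relation Between Two Minor-Order Exponents\\
of an Oscillatory Matrix}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
For an $n\times n$ oscillatory matrix $A$, let $e_k(A)$ be the least
$m\ge1$ such that all minors of order $k$ of $A^m$ are positive. Xie proved
several inequalities between these exponents, including a bound on $e_j$
when $e_k\le2$. We determine all possible pairs $(e_k,e_j)$, in closed form,
for every $n$, $k$ and $j$. For example, if $k<j$ and $j+k\le n+1$, the
largest value of $e_j$ subject to $e_k\le m$ is the smaller of
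$\max\{j,n-j\}$ and $m+\lceil (j-k)/\lceil k/m\rceil\rceil$. We deduce that
no family of two-coordinate restrictions characterizes the profiles
$(e_1,\dots,e_{n-1})$. We also show that the number of profiles lies between
$3^{n-2}$ and $38\cdot3^{n-2}$.
\end{abstract}

\section{Introduction}

A real matrix is \emph{totally nonnegative} (TN) if all its minors are
nonnegative. An $n\times n$ TN matrix, $n\ge2$, is \emph{oscillatory} if all
minors of some positive power of it are positive \cite{GK}. Following
Alseidi and Garloff \cite{AG}, let $e_k=e_k(A)$ be the least $m\ge1$ for
which all minors of order $k$ of $A^m$ are positive. Since $e_n=1$, we call
$(e_1,\dots,e_{n-1})$ the \emph{profile} of $A$.

\subsection*{Previous results}

The best general comparisons known to us are due to Xie
\cite[Theorems 5.4, 5.6, 5.7 and 8.10]{X1}. For orders in
$\{1,\dots,n-1\}$,
\begin{gather}
 e_k\le\max\{k,n-k\},\qquad |e_{k+1}-e_k|\le1, \label{K1}\\
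 e_j\le\lceil j/k\rceil\,e_k\qquad(k<j), \label{K2}\\
 e_k\le2\ \Longrightarrow\ e_j\le2+\left\lceil\frac{|j-k|}2\right\rceil
 \qquad(3\le k\le n-3,\ \ 2\le j\le n-2). \label{K3}
\end{gather}
Equality in \eqref{K2} is shown there for matrices with $e_k=1$. The
reversal of a profile is again a profile \cite[Theorem 6.2]{X1}.

Building on Fallat and Liu \cite{FL}, Xie \cite{X2} later characterized the
profiles in the subclass of \emph{basic} oscillatory matrices. They are the
positive integer vectors satisfying \eqref{K1} and $e_k+e_{n-k}\ge n$.

\subsection*{New results}

Our main theorem lists all pairs $(e_k,e_j)$ that occur. By reversal it is
enough to treat $k<j$ and $e_k\le e_j$. The conditions \eqref{range} below
are necessary by \eqref{K1}.

\begin{theorem}\label{main}
Let $1\le k<j\le n-1$, and let $m\ge1$ and $s\ge0$ be integers with
\begin{equation}\label{range}
 m\le\max\{k,n-k\},\qquad m+s\le\max\{j,n-j\},\qquad s\le j-k .
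\end{equation}
If $s\le1$, some $n\times n$ oscillatory matrix has $e_k=m$ and $e_j=m+s$.
If $s\ge2$, put
\[
 q=\left\lfloor\frac{j-k-1}{s-1}\right\rfloor,\qquad
 \tau=\max\left\{0,\left\lfloor\frac{n-j}{q}\right\rfloor-1\right\}.
\]
Then such a matrix exists if and only if
\begin{equation}\label{crit}
 m\ \ge\ \min\left\{\left\lceil\frac kq\right\rceil,\ \ s+\tau,\ \
 s+\left\lfloor\frac{2k-j+\tau}{q+1}\right\rfloor\right\}.
\end{equation}
Whenever it exists, the matrix can be chosen integral with determinant one.
\end{theorem}

Thus every valid restriction involving two orders, including \eqref{K2} and
\eqref{K3}, follows from \eqref{K1} and \eqref{crit}. All three terms of the
minimum are needed. For $(n,k,j,s)=(7,2,4,2)$, $(7,4,6,2)$ and $(8,3,7,3)$
they are $(2,4,3)$, $(4,2,3)$ and $(3,3,2)$, respectively.

\begin{corollary}\label{cone}
Let $1\le k<j\le n-1$.
\begin{enumerate}
\item[(a)] If $j+k\le n+1$, then for every $m\ge1$,
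\[
 \max\{e_j(A):e_k(A)\le m\}
 =\min\left\{\max\{j,n-j\},\ \
 m+\left\lceil\frac{j-k}{\lceil k/m\rceil}\right\rceil\right\}.
\]
The maximum is attained by a symmetric matrix.
\item[(b)] With no condition on $j+k$, every oscillatory matrix satisfies
\[
 e_j\le e_k+1+(j-k-1)\max\left\{\frac{e_k}{k},\frac{e_k+1}{n-k}\right\}.
\]
\end{enumerate}
\end{corollary}

In its range, part (a) extends \eqref{K3} from $m=2$ to all $m$. For $m=2$
it replaces the slope $1/2$ by the optimal slope $1/\lceil k/2\rceil$. As a
numerical example, let $n=1000$ and $e_{300}\le100$. The bounds \eqref{K1}
and \eqref{K2} give $e_{400}\le200$, whereas the true maximum is $134$.

Xie \cite[Section 1]{X1} asked whether restrictions involving only two
coordinates account for all compatibility conditions on a profile.
Corollary 8.4 of \cite{X1} shows that \eqref{K1}, \eqref{K2} and their
reversals do not suffice. The example given there is, however, excluded by
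the two-coordinate restriction \eqref{K3}. Theorem~\ref{main} lets us answer
the question for all two-coordinate restrictions at once.

\begin{corollary}\label{nopairs}
For $n=8$, the vector $(1,1,2,2,2,3,4)$ is not a profile, although any two of
its coordinates agree with the corresponding coordinates of some profile.
\end{corollary}

We do not obtain a closed description of the whole set of profiles, but we
determine its size up to a constant factor.

\begin{theorem}\label{count}
\begin{enumerate}
\item[(a)] Every integer vector $(f_1,\dots,f_{n-1})$ with
$|f_{k+1}-f_k|\le1$ and $\min\{k,n-k\}\le f_k\le\max\{k,n-k\}$ for all $k$
is a profile.
\item[(b)] The number of profiles of $n\times n$ oscillatory matrices lies
between $3^{n-2}$ and $38\cdot3^{n-2}$.
\end{enumerate}
\end{theorem}

The family in (a) contains the basic profiles of \cite{X2}, and it is
strictly larger for $n\ge3$.

Section~\ref{sec:prelim} recasts known tools. The min-plus product formula
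for rank tables is due to Tiskin \cite{T}; see also Pflueger \cite{Pf}. It
was applied to profiles in \cite[Theorem 7.6]{X1}, and our walks correspond
to lattice paths in the labelled rectangle of \cite[Lemma 5.2]{X1}. The new
arguments are an analysis of optimal min-plus chains
(Section~\ref{sec:nec}) and an extremal family of matrices indexed by
unimodal compositions (Section~\ref{sec:constr}).

\section{Words, walks and ranks}\label{sec:prelim}

A \emph{word} is a finite sequence of letters from $\{1,\dots,n-1\}$. It is
\emph{complete} if every letter occurs. An \emph{upper factor} with letter
$i$ is a matrix $I+\theta E_{i,i+1}$ with $\theta>0$, and a \emph{lower
factor} is the transpose of an upper factor. We write $U(W)$ for a product of
upper factors whose letters spell $W$. Subsequences need not be contiguous,
and $x_+=\max\{x,0\}$.

Besides \eqref{K1}, we use two known facts.
\begin{enumerate}
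\item[(F1)] The oscillatory matrices are exactly the products
$A=U(W_-)^TDU(W_+)$ with $D$ positive diagonal and $W_-,W_+$ complete. See
\cite{FJ} and \cite[Lemma 5.1 and Theorem 7.7]{X1}.
\item[(F2)] All minors of order $k$ of a nonsingular TN matrix are positive
if and only if its upper-right and lower-left corner minors of order $k$ are
positive. See \cite[Theorem 4.1]{X1}, and also \cite{Pi}.
\end{enumerate}

A \emph{walk} is a nonempty finite sequence in $\{0,\dots,n\}$ whose
consecutive entries differ by $1$. A \emph{subwalk} is a contiguous part of a
walk. A walk is \emph{$W$-bad} if it is not a subsequence of the word $W$. In
particular, a walk that visits $0$ or $n$ is bad. For $0\le a,b\le n$, let
$r_W(a,b)$ be the least number of down steps in a $W$-bad walk from $a$
to~$b$.

\begin{lemma}\label{rank}
Let $B$ be a product of upper factors, lower factors and positive diagonal
matrices, and let $W$ be the word spelled by its upper factors. Then
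\[
 r_W(a,b)=\operatorname{rank}B[\{1,\dots,a\},\{b+1,\dots,n\}].
\]
\end{lemma}

\begin{proof}
We use induction on the number of factors. For the empty product both sides
equal $(a-b)_+$. Right multiplication by a lower factor or a diagonal matrix
changes neither side.

Right multiplication by $I+\theta E_{i,i+1}$ adds $\theta$ times column $i$
to column $i+1$, and it appends $i$ to $W$. This changes neither side unless
$b=i$. We show that for $b=i$ both sides become
\[
 \min\{r_W(a,i-1),\ r_W(a,i+1)+1\}.
\]
A walk ending at $i$ is $Wi$-bad exactly when it has at least two entries and
deleting its last entry leaves a $W$-bad walk. This proves the claim for the
left side.

For the right side put $p=r_W(a,i+1)$. The new rank lies between $p$ and the
displayed minimum, so we may assume $r_W(a,i-1)>p$. Consider only the first
$a$ rows of $B$, and let $J$ index a basis among the columns $i+2,\dots,n$.
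Column $i$ or column $i+1$ lies outside their span. Hence, for some
$K\subseteq\{1,\dots,a\}$ of size $p+1$, the minors in
\[
 \det B[K,J\cup\{i+1\}]+\theta\det B[K,J\cup\{i\}]
\]
are not both zero. Both are nonnegative, so the sum is positive. It is the
minor of the new matrix in rows $K$ and columns $J\cup\{i+1\}$. The new rank
is therefore $p+1$.
\end{proof}

The function $r=r_W$ has the following properties.
\begin{enumerate}
\item[(R1)] $r(a,b)$ is nondecreasing in $a$ and nonincreasing in $b$. It
changes by at most $1$ when one argument changes by $1$.
\item[(R2)] $r(a,b)\ge(a-b)_+$ and $r(a,c)\le r(a,b)+r(b,c)$.
\item[(R3)] If $b\le\min\{a,c\}$ or $b\ge\max\{a,c\}$, then
$r(a,b)+r(b,c)\ge r(a,c)+r(b,b)$.
\end{enumerate}
Property (R1) follows from Lemma~\ref{rank}, and (R2) follows from the
definition by walks. Property (R3) is a case of the standard Monge
inequality. Indeed, a row that depends linearly on the earlier rows still
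does so after columns are deleted. Hence $r(a',b)-r(a,b)$ is nonincreasing in
$b$ whenever $a\le a'$, which gives both cases of (R3).

A walk is $WW'$-bad if and only if it can be cut at an entry into a $W$-bad
walk followed by a $W'$-bad walk, the two sharing that entry. For the forward
direction, cut at the end of the shortest $W$-bad prefix. For the converse,
an embedding in $WW'$ would place the shared entry in $W$ or in $W'$, and
would then embed one of the two pieces.

A \emph{chain of length $L$} is any sequence $d=(d_0,\dots,d_L)$ in
$\{0,\dots,n\}$. Its \emph{links} are the pairs $(d_{i-1},d_i)$, and its
\emph{weight} is $|d|=\sum_{i=1}^Lr_W(d_{i-1},d_i)$. The cutting property
gives, for $L\ge1$,
\begin{equation}\label{minplus}
 r_{W^L}(a,b)=\min\{|d|:\ d\text{ is a chain of length $L$ from $a$ to $b$}\}.
\end{equation}

For $1\le k<n$, a \emph{$k$-walk} is a walk from $k$ to $n-k$ with at most
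$k-1$ down steps. Equivalently, it has at most $n-k-1$ up steps. It stays in
$\{1,\dots,n-1\}$ and has at most $n-1$ entries. For a complete word $W$, let
$t_k(W)$ be the least $L\ge1$ such that every $k$-walk is a subsequence of
$W^L$. Thus
\begin{equation}\label{tk}
 t_k(W)\le L\iff r_{W^L}(k,n-k)\ge k .
\end{equation}
Let $A$ be as in (F1). Apply Lemma~\ref{rank} to $A^L$ and its transpose, and
use (F2). This recovers the formula of \cite[Lemma 5.1]{X1}:
\begin{equation}\label{twosided}
 e_k(A)=\max\{t_k(W_+),t_k(W_-)\}.
\end{equation}

We record three further consequences of the definitions.
\begin{itemize}
\item By the cutting property, $t_k(W)-1$ is the largest number of $W$-bad
subwalks with pairwise disjoint sets of steps in a single $k$-walk.
\item Inserting letters into $W$ cannot increase $t_k(W)$.
\item The \emph{reflection} $W^*$, obtained by replacing each letter $i$ by
$n-i$, satisfies $t_k(W^*)=t_{n-k}(W)$.
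\end{itemize}

\section{Necessity}\label{sec:nec}

Let $1\le k<j<n$, $m\ge1$ and $2\le s\le j-k$. Define $q\ge1$ and $\tau$ as
in Theorem~\ref{main}, and put
\[
 h=n-k,\qquad g=n-j,\qquad N=m+s-1 .
\]
Then
\begin{equation}\label{qtau}
 (s-1)q\le j-k-1<(s-1)(q+1),\qquad \tau q\le g<(\tau+2)q .
\end{equation}
Taking its three terms in order, \eqref{crit} says that at least one of the
following holds:
\[
 \text{(A)}\ \ k\le mq,\qquad
 \text{(B)}\ \ N+\tau<2m,\qquad
 \text{(C)}\ \ j-1\ge2k+(q+1)(N-2m)+\tau .
\]

\begin{proposition}\label{nec}
If a complete word $W$ has $t_k(W)\le m$ and $t_j(W)\ge m+s$, then
\textup{(A)}, \textup{(B)} or \textup{(C)} holds.
\end{proposition}

\begin{proof}
Assume that (A) and (B) fail. We prove (C). We have $k>mq$ and
$s-1+\tau\ge m$. By \eqref{qtau}, also
\[
 h=g+(j-k)>(\tau+s-1)q\ge mq .
\]
Write $r=r_W$. By \eqref{minplus}, \eqref{tk} and (R1) for $W^L$, every chain
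$d$ of length $L\ge m$ satisfies
\begin{equation}\label{basic}
 |d|\ge k-(k-d_0)_+-(d_L-h)_+=\min\{k,\ d_0,\ n-d_L,\ h+d_0-d_L\}.
\end{equation}

Call $x$ \emph{cheap} if $r(x,x)\le q$. For cheap $x$, apply \eqref{basic} to
the constant chain of length $m$. This gives $\min\{k,x,n-x,h\}\le mq$, so
$x\le mq$ or $x\ge n-mq$. A cheap point is therefore of one of two kinds. We
call it \emph{low} if $x<\min\{k,h\}$ and \emph{high} if $x>\max\{k,h\}$. The
words low and high will refer only to cheap points.

Since $t_j(W)>N$, some chain of length $N$ from $j$ to $g$ has weight at most
$j-1$. Fix such a chain $c=(c_0,\dots,c_N)$ of minimum weight.

\medskip\noindent
\textbf{Step 1.} \emph{Every subsequence $d=(d_0,\dots,d_L)$ of $c$ with
$L\ge m$ satisfies $|d|\ge k$, $d_0>k$ and $d_L<h$.}

By (R2),
\[
 j-1\ge|c|\ge(j-d_0)_++|d|+(d_L-g)_+ .
\]
Hence $|d|$ is smaller than each of $d_0$, $n-d_L$ and $g+d_0-d_L$. As $g<h$,
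inequality \eqref{basic} forces $|d|\ge k$. Then $d_0>k$ and $n-d_L>k$.

\medskip\noindent
\textbf{Step 2.} \emph{There are indices $u<v$ with $c_u$ high and $c_v$
low.}

Choose a shortest subsequence $d=(d_0,\dots,d_L)$ of $c$ such that
\[
 L\ge m\qquad\text{and}\qquad |d|<k+(L-m)(q+1).
\]
The chain $c$ itself qualifies, by \eqref{qtau}. Step 1 gives $L>m$. By
minimality,
\begin{equation}\label{del}
 \text{deleting one entry of $d$ lowers its weight by at most $q$.}
\end{equation}
Call a link \emph{heavy} if its weight exceeds $q$. By \eqref{del}, the first
and last links of $d$ are not heavy. Some link is heavy, because
$|(d_0,\dots,d_m)|\ge k>mq$.

Every heavy link $(d_{i-1},d_i)$ has $d_{i-1}>d_i$. Otherwise (R1) gives
$r(d_{i-2},d_i)\le r(d_{i-2},d_{i-1})$, and deleting $d_{i-1}$ contradicts
\eqref{del}.

Let $d_a$ be the start of the first heavy link and $d_b$ the end of the last
one. Then $0<a<b<L$. We show that both points are cheap.
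\begin{itemize}
\item If $d_{b+1}\le d_b$, then $r(d_b,d_b)\le r(d_b,d_{b+1})\le q$.
Otherwise $d_b$ is smaller than both its neighbours, and (R3) together with
\eqref{del} gives $r(d_b,d_b)\le q$.
\item If $d_{a-1}\ge d_a$, then $r(d_a,d_a)\le r(d_{a-1},d_a)\le q$.
Otherwise $d_a$ is larger than both its neighbours, and (R3) and \eqref{del}
apply again.
\end{itemize}

By Step 1, $d_i<h$ for $i\ge m$, and $d_i>k$ for $i\le L-m$. Suppose that
$d_b$ is high. Then $b<m$. In $(d_0,\dots,d_m)$ replace every entry before
$d_b$ by $d_b$. The resulting chain has length $m$, starts above $k$ and ends
below $h$. It has no heavy link, so its weight is at most $mq<k$. This
contradicts \eqref{basic}.

Suppose that $d_a$ is low. Then $a>L-m$. In $(d_{L-m},\dots,d_L)$ replace
every entry after $d_a$ by $d_a$. This gives the same contradiction. Hence
$d_a$ is high and $d_b$ is low.

\medskip\noindent
\textbf{Step 3.} \emph{If $u,v$ are chosen as in Step 2 with $v-u$ minimal,
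then}
\begin{equation}\label{middle}
 r(c_{i-1},c_i)\ge q+1\qquad(u<i<v).
\end{equation}

By minimality, no $c_i$ with $u<i<v$ is cheap. Suppose such a $c_i$ is at
most both its neighbours, or at least both. Delete it and repeat $c_u$ once.
The length and the endpoints of $c$ are unchanged. By (R3), the weight drops
by at least $r(c_i,c_i)-r(c_u,c_u)>0$, contrary to the choice of $c$.

So $c_u,\dots,c_v$ is strictly monotone, and it is decreasing because
$c_u>c_v$. Now (R1) gives $r(c_{i-1},c_i)\ge r(c_i,c_i)\ge q+1$ for $u<i<v$.

\medskip\noindent
\textbf{Step 4.} \emph{Condition \textup{(C)} holds.}

Let $x_i$ be the weight of $(c_0,\dots,c_i)$, and put $y_i=x_i+c_i-j$. By
(R2) and $x_N\le j-1$,
\[
 0=y_0\le y_1\le\dots\le y_N\le g-1 .
\]
Define
\[
 \alpha_i=\left\lfloor\frac{g-1-y_i}q\right\rfloor,\qquad
 \beta_i=\left\lfloor\frac{y_i}q\right\rfloor,\qquad
 F(i)=i+\alpha_i,\qquad G(i)=N-i+\beta_i .
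\]
The $\alpha_i$ are nonnegative and nonincreasing, and the $\beta_i$ are
nonnegative and nondecreasing. Also $(\alpha_i+\beta_i+2)q>g$. Therefore
\begin{equation}\label{FG}
 \alpha_i+\beta_i\ge\tau,\qquad F(i)+G(i)\ge N+\tau\ge2m .
\end{equation}

Let $u\le i\le v$. Insert $\alpha_i$ extra copies of $c_u$ next to $c_u$ in
$(c_0,\dots,c_i)$. This gives a chain of length $F(i)$ that starts at $j>k$.
Its weight is at most
\[
 x_i+q\alpha_i\le x_i+g-1-y_i=n-c_i-1 .
\]
If $F(i)\ge m$, its weight is at least $\min\{k,n-c_i\}$ by \eqref{basic}.
Hence
\begin{equation}\label{F}
 F(i)\ge m\ \Longrightarrow\ x_i+q\alpha_i\ge k\ \text{ and }\ c_i<h .
\end{equation}
Similarly, insert $\beta_i$ extra copies of $c_v$ next to $c_v$ in
$(c_i,\dots,c_N)$. This gives a chain of length $G(i)$ that ends at $g<h$.
Its weight is at most
\[
 x_N-x_i+q\beta_i\le j-1-x_i+y_i=c_i-1 .
\]
If $G(i)\ge m$, its weight is at least $\min\{k,c_i\}$. Hence
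\begin{equation}\label{G}
 G(i)\ge m\ \Longrightarrow\ x_N-x_i+q\beta_i\ge k\ \text{ and }\ c_i>k .
\end{equation}

Since $c_u$ is high and $c_v$ is low, we get $F(u)<m$ and $G(v)<m$. Then
$F(v)>m$ by \eqref{FG}. As $F(i+1)\le F(i)+1$, there is an index $l$ with
$u<l<v$ and $F(l)=m$. By \eqref{FG}, $G(l)\ge m$. As $G(i+1)\ge G(i)-1$,
there is an index $p$ with $l\le p<v$ and $G(p)=m$. These two equalities give
\[
 p-l=N-2m+\alpha_l+\beta_p .
\]
By \eqref{F}, \eqref{middle} and \eqref{G},
\begin{align*}
 j-1&\ge x_l+(x_p-x_l)+(x_N-x_p)\\
 &\ge(k-q\alpha_l)+(q+1)(p-l)+(k-q\beta_p)\\
 &=2k+(q+1)(N-2m)+\alpha_l+\beta_p .
\end{align*}
Finally $\alpha_l+\beta_p\ge\alpha_l+\beta_l\ge\tau$. This proves (C).
\end{proof}

\section{Extremal words}\label{sec:constr}

\subsection{Words with no repeated letter}

Let $\cE$ be a set of edges $\{i,i+1\}$ of the path $1,\dots,n-1$. Deleting
these edges cuts the path into intervals. List the intervals from lowest to
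highest, each in decreasing order, and call the resulting word $C_\cE$. Then
\begin{equation}\label{cox}
 t_k(C_\cE)=
 \begin{cases}
 k+\#\{\text{edges of $[k,n-k]$ not in $\cE$}\},&2k\le n,\\
 n-k+\#\{\text{edges of $[n-k,k]$ in $\cE$}\},&2k\ge n.
 \end{cases}
\end{equation}
This formula is known; see \cite[Section 3.1]{X2} and \cite[Lemma 13]{FL}.
Here is a short proof. A subwalk of a $k$-walk is bad exactly when it
contains a bad step, namely a down step on an edge in $\cE$ or an up step on
an edge outside $\cE$. The steps of a $k$-walk consist of one traversal of
each edge from $k$ to $n-k$, together with pairs of opposite traversals of an
edge. Each pair contains exactly one bad step. The largest possible number of
pairs is $\min\{k,n-k\}-1$. This gives \eqref{cox}.

\subsection{Marked words and unimodal compositions}

Let $S\subseteq\{1,\dots,n-1\}$ be a nonempty set of \emph{marks}. For
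$z\in S$, let $V_z$ consist of $n$ copies of a list of $z$ and all unmarked
letters. Let $W_S$ be the concatenation of the words $V_z$ in increasing
order of $z$. This word is complete. A sequence of at most $n$ letters is a
subsequence of $W_S$ exactly when its marked letters appear in weakly
increasing order.

A \emph{gap} is the interval between two consecutive marks. A \emph{crossing}
of a gap is a subwalk from its upper mark to its lower mark with no marked
entry in between. A subwalk of a $k$-walk is $W_S$-bad exactly when it
contains a crossing. Distinct crossings share no step. Hence
\begin{equation}\label{cross}
 t_k(W_S)-1\ \text{ is the largest number of crossings in a $k$-walk.}
\end{equation}

Let $\mathbf a=(a_0,\dots,a_{T+1})$ be a sequence of positive integers. Call
$a_1,\dots,a_T$ its \emph{inner terms}. Let $\sigma_L=\sigma_L(\mathbf a)$ be
the least sum of $L$ consecutive inner terms, with $\sigma_L=\infty$ if
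$L>T$. The sequence is \emph{unimodal} if it is nondecreasing up to some
index, called a peak, and nonincreasing from there on.

\begin{lemma}\label{unimodal}
Let $\mathbf a$ be unimodal with sum $n$. Put $z_i=n-a_0-\dots-a_i$ and
$S=\{z_0,\dots,z_T\}$. Then, for $1\le k<n$ and $L\ge1$,
\[
 t_k(W_S)\le L\iff\sigma_L(\mathbf a)\ge k .
\]
\end{lemma}

\begin{proof}
For $1\le i\le T$, gap $i$ is $[z_i,z_{i-1}]$ and has length $a_i$.

Suppose $\sigma_L<k$. Then some $L$ consecutive gaps lie in an interval
$[p-k+1,p]$ with $k\le p\le n-1$. Go up from $k$ to $p$, down to $p-k+1$, and
up to $n-k$. This is a $k$-walk with at least $L$ crossings, so
$t_k(W_S)>L$.

Conversely, take a $k$-walk with exactly $L'\ge L$ crossings. It suffices to
show $\sigma_{L'}<k$. A crossing of gap $i$ uses at least $a_i$ down steps.
Hence the lengths of the crossed gaps, counted with multiplicity, sum to at
most $k-1$.

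Let $l$ and $l'$ be the least and greatest indices of crossed gaps. We may
assume that
\begin{equation}\label{wlog}
 a_0,\dots,a_{l-1}\le a_l\le a_i\qquad(l\le i\le l').
\end{equation}
Indeed, fix a peak $P$. Then \eqref{wlog} holds if $l'\le P$, and also if
$l<P<l'$ and $a_l\le a_{l'}$. In the other cases, reverse the walk and apply
$x\mapsto n-x$. This gives a $k$-walk with $L'$ crossings for the reversed
sequence $\mathbf a$, and \eqref{wlog} then holds.

Let $l,l+1,\dots,p$ be the maximal run of crossed gaps starting at $l$.
Select one crossing of each of these gaps. Call the other
$\mu=L'-(p-l+1)$ crossings \emph{extra}.

We claim that at least $z_{l-1}-(n-k)$ down steps lie outside the extra
crossings. The selected crossings supply at least $z_{l-1}-z_p$ such steps,
which is enough if $n-k\ge z_p$. Suppose $n-k<z_p$. After its last visit to
$z_p$, the walk stays below $z_p$. It meets no further mark, because gap
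$p+1$ is not crossed or does not exist. This last part supplies at least
$z_p-(n-k)$ down steps that lie in no crossing. The claim follows.

By \eqref{wlog}, each extra crossing uses at least $a_l$ down steps. So
\[
 \mu a_l\le k-1-\bigl(z_{l-1}-(n-k)\bigr)<n-z_{l-1}
 =a_0+\dots+a_{l-1}\le la_l .
\]
Thus $\mu<l$, and $a_{l-\mu},\dots,a_p$ are $L'$ consecutive inner terms. By
\eqref{wlog}, their sum is at most $\mu a_l+a_l+\dots+a_p\le k-1$.
\end{proof}

The next lemma removes the need to make the sum exactly $n$.

\begin{lemma}\label{trim}
Let $1\le k<j<n$ and $m,N\ge1$. Suppose that a unimodal sequence of positive
integers has sum at least $n$ and satisfies $\sigma_m\ge k$ and
$\sigma_N\le j-1$. Then some complete word has $t_k\le m$ and $t_j=N+1$.
\end{lemma}

\begin{proof}
Add $1$ to the terms one at a time, starting at a peak and working outwards,
and repeat. Each addition preserves unimodality and $\sigma_m\ge k$, and it
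raises $\sigma_N$ by at most $1$. Since $\sigma_N$ grows without bound, we
may stop when $\sigma_N=j-1$. Then $\sigma_{N+1}\ge j$.

Fix a block of $N$ consecutive inner terms with sum $j-1$. Repeatedly
subtract $1$ from the first or the last term, discarding a term when it
becomes zero, and always keeping a term on each side of the block. Since
$j+1\le n$, we can reach a sequence with sum $n$. It is unimodal, and its
inner terms are consecutive inner terms of the old sequence. So it still has
$\sigma_m\ge k$, $\sigma_N=j-1$ and $\sigma_{N+1}\ge j$. Now apply
Lemma~\ref{unimodal}.
\end{proof}

For $s\ge2$, in the notation of Section~\ref{sec:nec}, put
\[
 \rho=m(q+1)-k,\qquad \varepsilon=(s-1)(q+1)-(j-k-1).
\]
Then $1\le\varepsilon\le s-1$ and $N(q+1)=j-1+\rho+\varepsilon$. Consequently
\begin{equation}\label{rho}
 \text{(A) fails}\iff\rho<m,\qquad\quad
 \text{(C) holds}\iff\varepsilon+\tau\le\rho .
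\end{equation}

\begin{proposition}\label{suff}
Let $1\le k<j<n$, $m\ge1$, $0\le s\le j-k$ and $m+s\le\max\{j,n-j\}$. If
$s\ge2$, assume that \textup{(A)}, \textup{(B)} or \textup{(C)} holds. Then
some complete word has $t_k\le m$ and $t_j=m+s$.
\end{proposition}

\begin{proof}
If $s=0$ and $m=1$, use $(1,2,\dots,n-1)^n$. If $s=0$ and $m\ge2$, use the
result for $(m-1,1)$ in place of $(m,s)$. So let $s\ge1$.

Suppose $m+s>j$. Then $j<m+s\le n-j$. Choose $\cE$ to omit exactly $m+s-j$
edges, all inside $[j,n-j]$. By \eqref{cox}, $t_j(C_\cE)=m+s$ and
$t_k(C_\cE)=k+m+s-j\le m$.

Now suppose $m+s\le j$, so that $N=m+s-1\le j-1$. We give a sequence to which
Lemma~\ref{trim} applies. Write $x^{[p]}$ for $p$ copies of $x$. If $s=1$,
put $q=k$, so that Case 1 or Case 2 applies.

\smallskip\noindent
\emph{Case 1: $m\ge k$.} Use $(1^{[n]})$. Here $\sigma_m=m$ and $\sigma_N=N$.

\smallskip\noindent
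\emph{Case 2: $m<k\le mq$.} Choose integers $1\le b_1\le\dots\le b_m\le q$
with sum $k$, and use
\[
 (1,b_1,\dots,b_m,q^{[n]}).
\]
Here $\sigma_m=k$ and $\sigma_N=k+(s-1)q\le j-1$.

\smallskip\noindent
\emph{Case 3: \textup{(A)} fails and \textup{(B)} holds.} Put $X=j-1-(N-1)q$.
By \eqref{qtau}, $X\ge k-(m-1)q>q$. Use
\[
 (q^{[m]},X,q^{[m]}).
\]
There are $2m-1\ge N+\tau$ inner terms, and any $m$ consecutive inner terms
include $X$. So $\sigma_m=X+(m-1)q\ge k$ and $\sigma_N=j-1$. By \eqref{qtau},
the sum of the sequence is
\[
 j-1+(2m+1-N)q\ge j-1+(\tau+2)q\ge n .
\]

\smallskip\noindent
\emph{Case 4: \textup{(A)} and \textup{(B)} fail, and \textup{(C)} holds.} By
\eqref{rho}, $1\le\varepsilon+\tau\le\rho<m$. Put $p=N-\rho-\varepsilon$.
Since $N+\tau\ge2m$, we have $p\ge2(m-\rho)>0$. Use
\[
 \bigl(q^{[\rho+1]},(q+1)^{[p]},q^{[\varepsilon+\tau+1]}\bigr).
\]
The first $N$ inner terms sum to $N(q+1)-\rho-\varepsilon=j-1$. The whole
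sequence sums to $j-1+(\tau+2)q\ge n$. A block of $m$ consecutive inner terms
either contains all $p$ copies of $q+1$ or contains at most $\rho$ copies of
$q$. In both cases it has at least $m-\rho$ copies of $q+1$. Hence
$\sigma_m\ge mq+m-\rho=k$.
\end{proof}

\section{Proofs of the main theorem and its corollaries}

\begin{proof}[Proof of Theorem~\ref{main}]
Suppose $e_k(A)=m$ and $e_j(A)=m+s$ with $s\ge2$. By \eqref{twosided}, one of
the words $W_\pm$ has $t_k\le m$ and $t_j=m+s$. Proposition~\ref{nec} gives
\eqref{crit}.

Conversely, suppose that $s\le1$ or that \eqref{crit} holds.
Proposition~\ref{suff} gives a complete word $W_+$ with $t_k\le m$ and
$t_j=m+s$. Apply the same proposition with $s=0$ to the orders $n-j<n-k$, and
reflect. This gives a complete word $W_-$ with $t_j\le m$ and $t_k=m$. Take
$A=U(W_-)^TU(W_+)$ with all parameters equal to $1$. This matrix is
oscillatory and integral, with determinant one. By \eqref{twosided},
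$e_k(A)=m$ and $e_j(A)=m+s$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cone}]
(a) Let $2\le s\le j-k$, and suppose that (A) fails. Then $g\ge k-1\ge mq$,
so $\tau\ge m-1$. Hence $N+\tau\ge2m$ and $\varepsilon+\tau\ge m>\rho$, so
(B) and (C) fail too. Thus \eqref{crit} is equivalent to (A). Moreover,
\[
 \text{(A)}\iff q\ge\lceil k/m\rceil
 \iff(s-1)\lceil k/m\rceil<j-k
 \iff s\le\left\lceil\frac{j-k}{\lceil k/m\rceil}\right\rceil .
\]
The last bound lies between $1$ and $j-k$. The upper bound in (a) now follows
from \eqref{K1}, \eqref{twosided} and Proposition~\ref{nec}.

For attainment we may assume $m\le\max\{j,n-j\}$, since lowering a larger $m$
to this value does not change the claimed maximum. Proposition~\ref{suff}
then gives a word $W$ with $t_k\le m$ and with $t_j$ equal to the claimed
maximum. Use the symmetric matrix $U(W)^TU(W)$.

(b) Put $m=e_k$, $s=e_j-m$ and $\Delta=j-k-1$. We may assume $s\ge2$. If (A)
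holds, then $(s-1)k\le(s-1)mq\le m\Delta$.

If (B) holds, then $\tau\le m-s$. By \eqref{qtau},
$h=g+1+\Delta\le(m-s+2)q+\Delta$. Multiplying by $s-1$ gives
$(s-1)h\le(m+1)\Delta$.

If (C) holds and (B) fails, then $k\le m(q+1)-\varepsilon-\tau$ and
$m\le s-1+\tau$. Since $\varepsilon\le s-1$, the latter gives
$m\varepsilon\le(s-1)(\varepsilon+\tau)$. Hence
\[
 (s-1)k\le m(\Delta+\varepsilon)-(s-1)(\varepsilon+\tau)\le m\Delta .
\]
In every case $s-1\le\Delta\max\{m/k,(m+1)/h\}$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{nopairs}]
The vector is nondecreasing, and \eqref{range} holds for each pair $k<j$. The
pairs with $s\ge2$ are of two kinds.
\begin{itemize}
\item If $k\in\{1,2\}$ and $j\in\{6,7\}$, then $m=1$ and $q\ge2$, so (A)
holds.
\item If $k\in\{3,4,5\}$ and $j=7$, then $m=s=2$ and $\tau=0$, so (B) holds.
\end{itemize}
By Theorem~\ref{main}, every pair of coordinates is realized.

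The vector itself violates the subadditivity of \cite[Lemma 8.5]{X1}.
Explicitly, the only $7$-walk is $(7,6,5,4,3,2,1)$. Its part $(7,6)$ lies in
a $2$-walk, and its part $(5,4,3,2,1)$ lies in a $5$-walk. So
$t_7\le t_2+t_5$ for every complete word, and therefore $e_7\le e_2+e_5$.
But $4>1+2$.
\end{proof}

\section{The number of profiles}

\begin{proof}[Proof of Theorem~\ref{count}]
(a) It suffices to construct a complete word $W$ with $t_k(W)=f_k$ for
$2k\ge n$ and $t_k(W)\le k$ for all $k$. Such a word has $t_k(W)\le f_k$ for
all $k$. The same construction for the reversed vector, followed by
reflection, handles the orders with $2k\le n$. Formula \eqref{twosided} then
combines the two words.

Let $p=\lceil n/2\rceil$, and put $\nu_k=f_k-(n-k)+1$ for $p\le k<n$. Then
$1\le\nu_p\le2p-n+1$ and $\nu_{k+1}-\nu_k\in\{0,1,2\}$. So there is a set of
marks $S$ containing $p$ such that
\[
 |S\cap[n-k,k]|=\nu_k\qquad(p\le k<n).
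\]
Form $W$ from $W_S$ by replacing $V_p$ with $Z\,p\,Z$, where $Z$ consists of
$n$ copies of a list of the unmarked letters. Crossings are still bad. The
walk $(p,p+1,p)$ is now also bad, because $p$ occurs only once in $W$.

For $k\ge p$, descend from $k$ to $n-k$, and insert $n-k-1$ excursions
$(p,p+1,p)$ at $p$. This walk has $k-1$ down steps, so it is a $k$-walk. It
has $(\nu_k-1)+(n-k-1)=f_k-1$ bad subwalks with disjoint steps. Hence
$t_k(W)\ge f_k$.

For the upper bounds, note that $W$ contains as a subsequence every ordering
of $1,\dots,n-1$ in which the marks increase. The ordering $(1,\dots,n-1)$
gives $t_k(W)\le k$ by \eqref{cox}. For each mark $z\ne p$, put into $\cE$
the edge joining $z$ to its neighbour on the side of $p$. Each gap contains
exactly one edge of $\cE$, so the marks increase in $C_\cE$. For $k\ge p$,
exactly $\nu_k-1$ edges of $\cE$ lie in $[n-k,k]$. By \eqref{cox},
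$t_k(W)\le t_k(C_\cE)=f_k$.

(b) Choose the one or two central coordinates in
$\{\lfloor n/2\rfloor,\lceil n/2\rceil\}$, and choose all remaining
consecutive differences freely in $\{-1,0,1\}$. Every resulting vector
satisfies the hypotheses of (a). This gives $3^{n-2}$ profiles for even $n$
and $4\cdot3^{n-3}$ profiles for odd $n$.

For the upper bound let $p=\lfloor n/2\rfloor$ and write $e_p=p-\delta$. By
\eqref{K1}, $-1\le\delta\le p-1$, and the profile is determined by $\delta$
and $n-2$ consecutive differences in $\{-1,0,1\}$. For an integer $i$ with
$1\le i<\delta/4$, put $k=p-2i$. Then $k\ge1$ and
\[
 e_k\le p-\delta+2i<k .
\]
Corollary~\ref{cone}(a) gives $e_{k+2}\le e_k+1$. So the two differences
between orders $k$ and $k+2$ are not both $1$. For $\delta\ge1$ this
restricts $\lceil\delta/4\rceil-1$ disjoint pairs of differences, each to $8$
of its $9$ values. The number of profiles is therefore at most
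\[
 3^{n-2}\Bigl(2+4\sum_{i\ge0}(8/9)^i\Bigr)=38\cdot3^{n-2}.\qedhere
\]
\end{proof}

\end{document}
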